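# Bounds on the spreading of turbulent spots in a parallel shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spreading of localized disturbances in a sinusoidally forced shear flow between free surfaces is analyzed within the full three-dimensional Navier–Stokes equation. For a flow with streamwise period $L$ we prove that the spanwise front has a finite speed at every Reynolds number. An exponentially localized disturbance of any strength stays behind an exponential envelope whose velocity is a constant times $L\,Re^{3/2}+L^3Re$. For a smooth spot in an unbounded layer we prove that the far field is a potential quadrupole, and we derive an exact relation between its strength and the dissipation. This relation shows that a spot without large scale flow must decay, and it gives a criterion for the observed orientation of the quadrupole. Under explicit assumptions on the interior of the spot it also yields a lower bound on the spreading velocity that does not contain the viscosity.

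## I. Introduction

In linearly stable shear flows turbulence usually appears first in patches, which then invade the laminar fluid around them. Schumacher and Eckhardt [1] followed this process numerically in a sinusoidally forced flow between free-slip surfaces, now known as Waleffe flow [2,3]. They found a front with an exponential envelope and a steady spanwise velocity. Around the spot they found a quadrupolar flow, directed inward along the stream and outward across it. A turbulent ribbon spanning the periodic box had no such flow and did not widen. The linear instability caused by the outflow gave a front velocity ten times too small, so that both the rate of growth and its relation to the large scale flow remained open.

Later work has added much to this picture. Lagha and Manneville [4] traced the quadrupole, in a truncated model, to the distortion of the mean profile. Duguet and Schlatter [5] connected it with the obliqueness of the interfaces. In short boxes, which suppress it, the growth is slow and stochastic [6], and in wide systems a large part of the growth is due to advection by it [7]. Wang et al. [8] derived an algebraic far field after replacing the spot by a prescribed obstacle. Kashyap, Duguet and Chantry [9] measured a decay like $r^{-3}$ in very large boxes and described it by a postulated multipole expansion. Growing spots have also been reproduced with a turbulence closure [10]. All these results rest on observations or on models for the turbulent region.

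Rigorous limits on front velocities are known for model equations, such as the Swift–Hohenberg equation, in which the nonlinearity saturates the growth [11]. Turbulent fronts, in contrast, are driven by the nonlinearity [12], and no a priori bound on the fluid velocity is available. Weighted energy estimates for the Navier–Stokes equation in cylinders have been developed by Zelik [13] and by Gallay and Slijepčević [14] in order to control solutions of infinite energy. To our knowledge, however, it has not been shown that a turbulent region spreads at most linearly in time.

Our main aim is to prove this for the flow of Ref. [1], periodic in the streamwise direction and unbounded in the spanwise direction. We then remove the periodicity, determine the far field of a spot, and connect it with the dissipation and the growth.

Section II introduces the model. The front velocity is bounded in Secs. III A–C, the far field is derived in Sec. III D, and its relation to the growth is the subject of Secs. III E and F. Section IV discusses the scope of the results.

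## II. The model

The coordinates $x$, $y$ and $z$ point in the streamwise, wall-normal and spanwise directions. The free-slip surfaces are at $y=0$ and $2$. With $\nu=1/Re$ and $\beta=\pi/2$, the force $\nu\beta^2\mathbf U$ maintains the laminar flow $\mathbf U=U(y)\mathbf e_x$, where $U=\cos\beta y$. The deviation $\mathbf v=\mathbf u-\mathbf U$ satisfies

$$
\partial_t\mathbf v+\nabla\cdot\mathsf T=-\nabla p+\nu\nabla^2\mathbf v,\qquad \nabla\cdot\mathbf v=0, \tag{1}
$$

$$
T_{ij}=v_iv_j+U_iv_j+v_iU_j,\qquad p=(-\nabla^2)^{-1}\partial_i\partial_jT_{ij}. \tag{2}
$$

We continue $v_x$ and $v_z$ as even functions of $y$, and $v_y$ as an odd function, all with period 4. This takes care of the boundary conditions. An overbar denotes the average over $y$, and

$$
\langle g\rangle=\iint\bar g\,dx\,dz,\qquad \|g\|_q=\langle|g|^q\rangle^{1/q}.
$$

The coordinate $z$ always runs over the whole axis. In Secs. III A–C the coordinate $x$ has period $L\ge4$. Afterwards it is unbounded as well.

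For the periodic case no smoothness is assumed. We admit all weak solutions that are weakly continuous in time, have bounded $\langle v^2\rangle$ and integrable $\langle|\nabla\mathbf v|^2\rangle$ on finite time intervals, and obey the local energy inequality. Leray's construction provides such solutions for all times [15]. We need the inequality only for bounded Lipschitz weights $\phi(z)\ge0$, for which it reads

$$
\langle\phi v^2\rangle(t)+2\nu\int_0^t\langle\phi|\nabla\mathbf v|^2\rangle\,ds\le\langle\phi v_0^2\rangle+\int_0^t\big\langle\phi'\,[(v^2+2p)v_z-\nu\partial_zv^2]-2\phi\,U'v_xv_y\big\rangle\,ds. \tag{3}
$$

Here $\mathbf v_0$ is the initial disturbance. Smooth solutions satisfy (3) with equality.

## III. Spreading of the turbulent region

### A. The propagating front

The main result is the following.

*Let $Re\ge1$, $L\ge4$ and $I=\langle e^{|z|/L}v_0^2\rangle<\infty$. There is an absolute constant $C_0$ such that, with*

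$$
c=C_0\,\big(L\,Re^{3/2}+L^3Re\big), \tag{4}
$$

*every solution satisfies*

$$
\big\langle e^{(|z|-ct)/L}\,v^2\big\rangle\le A\qquad\text{for all }t\ge0. \tag{5}
$$

*The constant $A$ depends only on $I$, $L$ and $Re$. Moreover, for $t\ge\max[1,I/(Lc)]$,*

$$
\langle v^2\rangle+\nu\int_0^t\langle|\nabla\mathbf v|^2\rangle\,ds\le C\,L\,c\,t\,(1+\nu t). \tag{6}
$$

In Secs. III A–C the letter $C$ denotes absolute constants.

The statement covers spots as well as ribbons. If the front is placed where the energy ahead of it equals a threshold $\delta$, its position is at most $ct+L\ln(A/\delta)$. Its asymptotic velocity therefore obeys $v_F\le c$, whatever the threshold and the initial amplitude. For comparison, the ordinary energy estimate allows the energy to grow like $e^{\beta t}$.

There are two difficulties. The flux in (3) is cubic in the velocity, and the free surfaces exert no drag on the mean flow, so that energy can accumulate behind the front. We therefore follow a whole sequence of exponential weights at once and bound the cubic flux for each weight by the energy for the next, flatter one. Slowly varying weights were used to control this flux in Refs. [13,14], and a supremum over scales appears in the existence theory of Ref. [16]. Here the bounds for all scales move with a common velocity, and this makes them valid for all times.

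We fix a final time $t_m$ and move the origin of $z$ to the point $z_0=I/L$. The weights are

$$
\phi_\lambda(z)=\exp[\lambda\min(z,z_1)],\qquad \lambda=\frac1L\Big(\frac23\Big)^n,\quad n=0,1,2,\dots, \tag{7}
$$

with a cutoff $z_1\ge ct_m$ that is removed at the end. From now on $\lambda$ takes only these values. The weights are bounded and satisfy $|\phi_\lambda'|\le\lambda\phi_\lambda$ and $\phi_\lambda^{2/3}=\phi_{2\lambda/3}$. We define

$$
E_\lambda=\langle\phi_\lambda v^2\rangle,\quad D_\lambda=\langle\phi_\lambda|\nabla\mathbf v|^2\rangle,\quad F_\lambda=\langle\phi_\lambda'(v^2+2p)v_z\rangle,\quad \Pi_\lambda=-2\langle\phi_\lambda U'v_xv_y\rangle .
$$

The viscous flux in (3) is at most $\nu D_\lambda+\nu\lambda^2E_\lambda$. Hence

$$
X_\lambda(t)\equiv E_\lambda(t)+\nu\int_0^tD_\lambda\,ds\;\le\;Y_\lambda(t)\equiv E_\lambda(0)+\int_0^t(\nu\lambda^2E_\lambda+F_\lambda+\Pi_\lambda)\,ds. \tag{8}
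$$

Let $M\ge1$ be an absolute constant, to be chosen below, and let $C_0\ge M$. Since $c/L\ge M$, one member $\Lambda$ of the sequence (7) satisfies $M\le\Lambda c<3M/2$. Writing $\alpha=\lambda c$, we will show that

$$
X_\lambda(t)\le B_\lambda(t)\equiv\frac{ML}{\lambda}\Big(1+\frac\nu\alpha\Big)e^{\alpha t}\qquad\text{for all }\lambda\le\Lambda . \tag{9}
$$

The shift of the origin ensures this initially, since

$$
E_\lambda(0)\le Ie^{-\lambda z_0}\le\frac{I}{\lambda z_0}=\frac L\lambda\le\frac{B_\lambda(0)}M . \tag{10}
$$

In the next two subsections we assume (9) on an interval $[0,t]$ and show that $Y_\lambda(t)$ is then at most $B_\lambda(t)/2$.

### B. Transport of energy

The mean of $v_y$ over a cross-section $z=\text{const}$ vanishes by parity. The mean of $v_z$ is independent of $z$ by incompressibility, and it vanishes because the energy is finite. Thus $\mathbf v=m(z,t)\mathbf e_x+\tilde{\mathbf v}$, where a tilde marks the deviation from the cross-sectional mean. Since $v_z$ has zero mean, we may replace $v^2+2p$ in $F_\lambda$ by $v^2-m^2+2\tilde p$.

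To estimate $\tilde p$ we expand (2) in Fourier modes in $x$ and $y$. All modes of $\tilde p$ have wavenumber $k\ge2\pi/L$, and the Green function of $k^2-\partial_z^2$ is $e^{-k|z|}/2k$. Therefore

$$
|\hat p(z)|\le|\hat{\mathsf T}(z)|+C\int k\,e^{-k|z-z'|}\,|\hat{\mathsf T}(z')|\,dz' .
$$

A weight with $|\rho'|\le\rho/L$ satisfies $\rho(z)\le e^{k|z-z'|/2}\rho(z')$. Young's inequality and Parseval's identity then give

$$
\|\rho\,\tilde p\|_2\le C\|\rho\,\mathsf T\|_2 . \tag{11}
$$

Any tensor that depends on $z$ alone may be subtracted from $\mathsf T$ here.

We apply (11) with $\rho=\phi_\lambda^{1/2}$ to the part of $\mathsf T$ that is linear in $\mathbf v$. For the quadratic part we take $\rho=\phi_\lambda^{2/3}$ and subtract $m^2\mathbf e_x\mathbf e_x$. The remaining tensor, like $v^2-m^2$, is bounded by $|\tilde{\mathbf v}|(|\mathbf v|+|m|)$. With $\mathbf g=\phi_\lambda^{1/3}\mathbf v$ and $\|\phi_\lambda^{1/3}m\|_4\le\|\mathbf g\|_4$ we obtain

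$$
|F_\lambda|\le C\lambda\,(E_\lambda+J),\qquad J=\|\tilde{\mathbf g}\|_2\,\|\tilde{\mathbf g}\|_4\,\|\mathbf g\|_4 . \tag{12}
$$

Next we use the interpolation inequality

$$
\|f\|_4\le C\,l^{1/4}\,\|f\|_2^{1/4}\big(\|\nabla f\|_2+\|f\|_2/l\big)^{3/4},\qquad l=1\ \text{ or }\ l=L . \tag{13}
$$

It follows by applying the three-dimensional Gagliardo–Nirenberg inequality to boxes with all sides of order $l$ and summing the fourth powers. For $l=L$ a box contains about $L/4$ periods in $y$, which accounts for the factor $l^{1/4}$.

Let $E=E_{2\lambda/3}$ and $D=D_{2\lambda/3}$. From $\lambda\le1/L$ and the Poincaré inequality in the cross-section we have

$$
\|\mathbf g\|_2^2=E,\qquad\|\nabla\mathbf g\|_2^2\le C(D+E/L^2),\qquad\|\tilde{\mathbf g}\|_2^2\le\min(E,L^2D),\qquad\|\nabla\tilde{\mathbf g}\|_2^2\le CD .
$$

The choice $l=1$ gives

$$
J\le C\,\big(E^{3/4}D^{3/4}+E^{3/2}\big). \tag{14}
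$$

The choice $l=L$ gives

$$
J\le CL^{1/2}\|\tilde{\mathbf g}\|_2^{5/4}D^{3/8}E^{1/8}\big(D^{3/8}+L^{-3/4}E^{3/8}\big)\le C\,L\,E^{1/2}D . \tag{15}
$$

In the last step $\|\tilde{\mathbf g}\|_2^{5/4}$ was bounded by $E^{3/8}(L^2D)^{1/4}$ in the first term and by $(L^2D)^{5/8}$ in the second. So far $\lambda$ may be any member of (7).

Now let $\lambda\le\Lambda$ and insert (9). We integrate (14) using $\int E^{3/4}D^{3/4}\le(\int E^3)^{1/4}(\int D)^{3/4}$, and (15) directly. The result is

$$
\int_0^tJ\,ds\le C\,B_{2\lambda/3}^{3/2}(t)\,\min\big(\alpha^{-1/4}\nu^{-3/4}+\alpha^{-1},\;L\nu^{-1}\big).
$$

The essential point is that $B_{2\lambda/3}^{3/2}$ grows at the same rate as $B_\lambda$:

$$
\lambda\,B_{2\lambda/3}^{3/2}(t)\le C\,(ML/c)^{1/2}(\alpha+\nu)^{1/2}\,B_\lambda(t).
$$

We use the first entry of the minimum for $\nu\le\alpha\le3M/2$ and the second for $\alpha<\nu$. Together with (4) and $\nu\le1$ this yields

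$$
\lambda\int_0^tJ\,ds\le C\Big(\frac{ML}c\Big)^{1/2}\big(M^{1/4}\nu^{-3/4}+L\nu^{-1/2}\big)B_\lambda(t)\le C\,M^{3/4}C_0^{-1/2}B_\lambda(t).
$$

Finally, $\lambda\int_0^tE_\lambda\,ds\le B_\lambda/c\le B_\lambda/M$, so that

$$
\int_0^t\big(\nu\lambda^2E_\lambda+|F_\lambda|\big)\,ds\le C\big(M^{-1}+M^{3/4}C_0^{-1/2}\big)B_\lambda(t). \tag{16}
$$

### C. Production of energy

The bound $|\Pi_\lambda|\le\beta E_\lambda$ is too crude for the flat weights, for which $\alpha$ is small. We therefore treat the regions ahead of and behind $z=ct$ separately. Let $\chi(\xi)$ decrease smoothly from 1 for $\xi\le0$ to 0 for $\xi\ge1$, and put

$$
\eta(z,t)=\phi_\lambda(z)\,\chi\big(\lambda(z-ct)\big).
$$

The difference $\phi_\lambda-\eta$ vanishes for $z\le ct$. For $z>ct$ we have $\min(z,z_1)\ge ct$, and hence $\phi_\lambda\le e^{(\lambda-\Lambda)ct}\phi_\Lambda$. The production ahead of the front is thus controlled by the weight $\phi_\Lambda$. Since $B_\Lambda(0)\le2Lc$,

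$$
\int_0^t\big|\langle(\phi_\lambda-\eta)U'v_xv_y\rangle\big|\,ds\le CLc\int_0^te^{\alpha s}\,ds\le\frac CM\,B_\lambda(t). \tag{17}
$$

Behind the front the production is limited by the momentum that the force can supply. As in the theory of bounds on the dissipation [17], we use the mean momentum balance, here in a localized form. We multiply (1) by the solenoidal field $\eta U\mathbf e_x$ and use $\langle\mathbf v\cdot\nabla(\eta U^2)\rangle=0$. This gives

$$
\langle\eta U'v_xv_y\rangle=\frac d{dt}\langle\eta Uv_x\rangle-\Big\langle(\partial_t\eta)Uv_x+\tfrac12(\partial_z\eta)U^2v_z\Big\rangle-\langle(\partial_z\eta)Uv_xv_z\rangle+\nu\langle\nabla(\eta U)\cdot\nabla v_x\rangle . \tag{18}
$$

The weight $\eta$ is supported in $z\le ct+1/\lambda$. There it satisfies $\eta\le\phi_\lambda$, $|\partial_z\eta|\le C\lambda\phi_\lambda$ and $|\partial_t\eta|\le C\alpha\phi_\lambda$. The integral of $\phi_\lambda$ over this region is at most

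$$
V(t)=\frac L\lambda\,e^{1+\alpha t},\qquad\text{and}\qquad\Big(1+\frac\nu\alpha\Big)V=\frac eM\,B_\lambda .
$$

We integrate (18) in time and apply the Cauchy–Schwarz inequality and (9). The four terms on the right are bounded, in this order, by

$$
2(VB_\lambda)^{1/2},\qquad C\,\frac{\alpha+\lambda}{\alpha}\,(VB_\lambda)^{1/2},\qquad\frac Cc\,B_\lambda,\qquad C\Big(\frac\nu\alpha\,VB_\lambda\Big)^{1/2},
$$

all evaluated at time $t$. Each is at most $CM^{-1/2}B_\lambda$. Combining this with (10), (16) and (17) we arrive at

$$
Y_\lambda(t)\le C\big(M^{-1/2}+M^{3/4}C_0^{-1/2}\big)B_\lambda(t)\le\tfrac12B_\lambda(t), \tag{19}
$$

provided that first $M$ and then $C_0$ are chosen large enough.

The assumption (9) can now be removed. The functions $Y_\lambda$ are continuous in time, and on $[0,t_m]$ they are bounded uniformly in $\lambda$ because of the cutoff $z_1$. On the other hand, $B_\lambda\ge ML/\lambda$ diverges as $\lambda\to0$. Only finitely many $Y_\lambda$ could therefore reach $B_\lambda$, and if any did, there would be a first such time. Up to that time (9) holds by (8), and then (19) gives a contradiction. This proves (9).

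It remains to climb the finitely many steps from $\Lambda$ to $1/L$. Let $\lambda>\Lambda$, and suppose that $X_{2\lambda/3}\le A_1e^{2\alpha t/3}$. Equations (8), (12) and (15), together with $|\Pi_\lambda|\le\beta E_\lambda$, give

$$
X_\lambda(t)\le A_2e^{\alpha t}+C_1\int_0^tX_\lambda\,ds,\qquad A_2=I+C\nu^{-1}A_1^{3/2},
$$

with an absolute constant $C_1$. We may assume that $M\ge2C_1$. Then $\alpha\ge2C_1$, and Gronwall's inequality yields $X_\lambda\le2A_2e^{\alpha t}$. By induction a bound of this form holds for $\lambda=1/L$.

None of the constants depends on $z_1$ or $t_m$, so both may be sent to infinity. Undoing the shift of the origin and repeating the argument for $z\to-z$ proves (5). To obtain (6), we take the member of (7) with $2/3<\lambda ct\le1$, for which $\lambda\le\Lambda$ and $\lambda z_0\le1$, and add the bounds (9) for the two directions.

### D. The far field of a spot

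We now turn to the unbounded layer, with $x=r\cos\theta$ and $z=r\sin\theta$. We assume that $|\mathbf v_0|\le C(1+r)^{-4}$ and that the solution has finite energy and bounded velocity on $[0,t_m]$. Constants may now depend on the solution, on $\nu$ and on $t_m$.

*At each time, uniformly in $y$ and $\theta$ as $r\to\infty$,*

$$
\mathbf v=\nabla\Phi+o(r^{-3}),\qquad\Phi=\frac{Q\cos2\theta+Q_\times\sin2\theta}{2\pi r^2}, \tag{20}
$$

*where*

$$
Q=\int_0^t\langle v_z^2-v_x^2-2Uv_x\rangle\,ds,\qquad Q_\times=-2\int_0^t\langle(U+v_x)v_z\rangle\,ds . \tag{21}
$$

Positive $Q$ means streamwise inflow and a spanwise outflow $Q/(\pi|z|^3)$. There is no dipole, even if the spot has no symmetry. For a fluid at rest at infinity the corresponding result goes back to Dobrokhotov and Shafarevich and to Brandolese and Vigneron [18]. The new point is that the stress $\mathsf T$ contains terms linear in $\mathbf v$, which decay no faster than the far field itself.

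We start from the integral form of (1),

$$
\mathbf v(t)=e^{\nu t\nabla^2}\mathbf v_0+\int_0^t\mathsf G(t-s)*\mathsf T(s)\,ds . \tag{22}
$$

The first term is $O(r^{-4})$. In three-dimensional space the kernel is bounded by $C(|\mathbf x|+\sqrt t)^{-4}$, and for $|\mathbf x|\ge1$ it differs from $-\partial_i\partial_j\partial_k(4\pi|\mathbf x|)^{-1}$ by a Gaussian remainder [18]. We sum over the periodic images in $y$ and normalize the convolution like $\langle\cdot\rangle$. Poisson's summation formula then gives

$$
\|\mathsf G(t)\|_1\le Ct^{-1/2},\qquad G_{ijk}=\frac1{2\pi}\partial_i\partial_j\partial_k\ln r+O(e^{-r})\quad(r\ge1), \tag{23}
$$

uniformly for $t\le t_m$.

Let $h_\delta=(1+r)^{-3}+\delta$ with $\delta>0$. Splitting the convolution at the horizontal distance $r/2$ from the point of observation, and using that $(1+r)^{-3}$ is integrable, we find $|\mathsf G(t)|*h_\delta\le Ct^{-1/2}h_\delta$. Since $|\mathsf T|\le C|\mathbf v|$, the finite quantity $N(t)=\sup|\mathbf v|/h_\delta$ obeys

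$$
N(t)\le C+C\int_0^t(t-s)^{-1/2}N(s)\,ds .
$$

Gronwall's inequality bounds it independently of $\delta$. Hence $|\mathbf v|\le C(1+r)^{-3}$, and the integrals (21) exist.

To identify the coefficient, let $\varepsilon(t)=\limsup_{r\to\infty}\sup_{y,\theta}r^3|\mathbf v-\nabla\Phi|$. We divide the convolution in (22) according to the horizontal distance $d$ from the point of observation.

For $d>r/2$ the kernel is $O(r^{-3})$ and $\mathsf T$ is integrable. By dominated convergence this region contributes $(2\pi)^{-1}\langle T_{ij}\rangle\nabla\partial_i\partial_j\ln r+o(r^{-3})$. The time integral of the leading term is $\nabla\Phi$.

For $\sqrt r<d\le r/2$ we have $\mathsf T=O(r^{-3})$, and the integral of $|\mathsf G|$ is $O(r^{-1/2})$. This region is negligible.

For $d\le\sqrt r$ we write $\mathbf v=\mathbf a+\mathbf v_1$, where the constant horizontal vector $\mathbf a$ is the value of $\nabla\Phi(s)$ at the point of observation. Then $|\mathbf v_1|\le[\varepsilon(s)+o(1)]r^{-3}$. The tensor $U_ia_j+a_iU_j$ is divergence free, so its convolution with $\mathsf G$ over the whole layer vanishes. Its restriction to $d\le\sqrt r$ therefore contributes only $o(r^{-3})$. The rest of $\mathsf T$ is at most $C[\varepsilon(s)+o(1)]r^{-3}$.

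Fatou's lemma now gives $\varepsilon(t)\le C\int_0^t(t-s)^{-1/2}\varepsilon(s)\,ds$. Since $\varepsilon$ is bounded, it vanishes. This proves (20).

### E. Large scale flow and dissipation

Equation (21) does not reveal the sign of $Q$. The streaks make $v_x^2$ much larger than $v_z^2$, and this alone would produce a quadrupole opposite to the observed one. The mean profile has to outweigh them, as the model of Ref. [4] suggests. The competition can be evaluated exactly, because the laminar profile is an eigenfunction of the Laplacian.

Let $\mathbf w=\bar{\mathbf v}$ be the large scale flow. We put $\gamma=\nu\beta^2$ and

$$
W=\langle w^2\rangle,\qquad Z=\beta^{-2}\langle|\nabla\mathbf v|^2\rangle,\qquad K=\langle U^2-u^2\rangle=-\langle v^2+2Uv_x\rangle .
$$

Thus $\gamma Z$ is the dissipation rate of the disturbance, and $K/2$ is the deficit of kinetic energy in the spot. The balances of energy and momentum are

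$$
\frac d{dt}\langle v^2\rangle=-2\langle U'v_xv_y\rangle-2\gamma Z,\qquad\frac d{dt}\langle Uv_x\rangle=\langle U'v_xv_y\rangle-\gamma\langle Uv_x\rangle . \tag{24}
$$

For the second one we test (1) with the solenoidal field $U(y)\,(\partial_z,0,-\partial_x)[z\,\chi(r/r_1-1)]$ and let $r_1\to\infty$. The limit exists because $\mathbf v$ is integrable, and the term $\langle UU'v_y\rangle$ vanishes by incompressibility.

The production cancels in the equation for $K$. From (21) and (24) we get

$$
\dot K+\gamma K=\gamma\big(2Z-\langle v^2\rangle\big),\qquad\dot Q=K+\langle v_y^2+2v_z^2\rangle .
$$

Integration yields the exact relation

$$
Q(t)=\int_0^t\Big[\big(1-e^{-\gamma(t-s)}\big)\big(2Z-\langle v^2\rangle\big)+\langle v_y^2+2v_z^2\rangle\Big]ds+\frac{1-e^{-\gamma t}}\gamma K(0). \tag{25}
$$

The Poincaré inequality in $y$ states that $\langle v^2\rangle\le Z+W$. Therefore

$$
Q(t)\ge\int_0^t\big(1-e^{-\gamma(t-s)}\big)(Z-W)\,ds-\frac{|K(0)|}\gamma . \tag{26}
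$$

For solutions that remain bounded on every finite time interval this has two consequences.

First, *a spot cannot persist without a large scale flow: if $Q$ is bounded above and $\int_0^\infty W\,dt$ is finite, then $\langle v^2\rangle\to0$.* Indeed, (26) then shows that $Z$ is integrable in time, and so is $\langle v^2\rangle$. By (24) the energy grows at most at the rate $\beta$. Hence $\langle v^2\rangle(t)\le e^\beta\int_{t-1}^t\langle v^2\rangle\,ds\to0$.

Second, *if the spot does not decay and $W\le\kappa\langle v^2\rangle$ with a constant $\kappa<1/2$, then $Q\to+\infty$.* This follows from $Z-W\ge(1-2\kappa)\langle v^2\rangle$, since the time integral of $\langle v^2\rangle$ now diverges. A persistent spot thus acquires the orientation seen in Refs. [1,9], unless its $y$-averaged flow comes to hold about half of the energy or more.

### F. A minimal spreading velocity

A growing quadrupole cannot be accommodated in a region of fixed size and bounded energy. This leads to a lower bound on the spreading, by an argument of the virial type used by Sideris for compressible flow [19]. We measure the quadrupole on a circle of radius $R$ by

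$$
Q_R=-R^3\int_0^{2\pi}w_r(R,\theta)\cos2\theta\,d\theta .
$$

By (20), $Q_R\to Q$ as $R\to\infty$. If $\mathbf w$ is irrotational outside the circle, then $Q_R=Q$.

Let $f(r)\sin2\theta$ be the corresponding harmonic of the stream function of $\mathbf w$. Then $|Q_R|=2\pi R^2|f(R)|$, and $f$ vanishes at $r=0$ and at infinity. It follows that

$$
W\ge\pi\int_0^\infty\Big(f'^2+\frac{4f^2}{r^2}\Big)r\,dr\ge4\pi\int_0^\infty|ff'|\,dr\ge4\pi f(R)^2=\frac{Q_R^2}{\pi R^4}. \tag{27}
$$

We now have to say what is meant by a turbulent spot of radius $R(t)\ge1$. We assume that from some time $t_0$ on

$$
Z\ge\zeta\,\pi R^2,\qquad W\le b\,\pi R^2,\qquad|Q_R|\ge\sigma|Q|, \tag{28}
$$

with constants $\zeta>b>0$ and $\sigma>0$. The first condition says that the disc is filled with turbulence, and the second limits the energy of the large scale flow. The third says that a fixed fraction of the quadrupole has developed at the rim. The rapid decay of the averaged vorticity reported in Ref. [9] suggests $\sigma\approx1$. No growth of $R$ is assumed.

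*For a solution as in Sec. III E, the conditions (28) imply*

$$
\liminf_{t\to\infty}\frac{R(t)}t\;\ge\;c_-\equiv\frac{\sigma\,(\zeta-b)}{3\sqrt b}. \tag{29}
$$

To see this, put $H(t)=\int_{t_0}^t\pi R^2\,ds$, which tends to infinity. For any fixed $\tau>0$ and large $t$, Eqs. (26)–(28) give

$$
\frac{\pi\sqrt b}\sigma\,R(t)^3\ge Q(t)\ge(1-e^{-\gamma\tau})(\zeta-b)\,H(t-\tau)-\text{const}.
$$

Take $0<c_2<c_1<c_-$. If $\tau$ is large enough, then for all large $t$

$$
R(t)^3\ge\frac{3c_1}\pi H(t-\tau),\qquad\dot H(t)\ge\pi\Big[\frac{3c_1}\pi H(t-\tau)\Big]^{2/3}. \tag{30}
$$

The function $H_1(t)=\pi c_2^2(t-t_1)^3/3$ satisfies the reverse of the second inequality for $t\ge t_1+\tau_1$, where $\tau_1>\tau$ depends only on $\tau$ and $c_1/c_2$. We choose $t_1$ so large that (30) holds from $t_1$ on and $H(t_1)\ge\pi c_2^2\tau_1^3/3$. Then $H\ge H_1$ on $[t_1,t_1+\tau_1]$, and integration in steps of length $\tau$ extends this to all later times. The first inequality in (30) now gives $R(t)\ge c_2(t-t_1-\tau)$, which proves (29).

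As an illustration, suppose that $\sigma=1$, that $\langle v^2\rangle=\pi R^2v_{\rm rms}^2$, and that $\mathbf w$ carries at most one fifth of the energy. We may then take $b=v_{\rm rms}^2/5$ and $\zeta=4b$, so that $c_-=v_{\rm rms}/\sqrt5$. The value $v_{\rm rms}=0.61$, reported in Ref. [1] for the center of the spot at $Re=300$, would give $c_-=0.27$. The measured front velocity is $0.63$, and the estimate from the linear instability is $0.06$. This comparison only indicates the order of magnitude, since $b$ and $\sigma$ were not measured and the data refer to times below $1/\gamma$.

## IV. Final remarks

We have shown that a turbulent region in a streamwise periodic shear flow cannot outrun an exponential envelope moving at a fixed velocity. This holds for disturbances of any amplitude and requires no assumption about the turbulence or about the smoothness of the flow. A decay length proportional to $L$ is to be expected for the outermost tail, since localized equilibria of plane Couette flow decay like $e^{-2\pi|z|/L}$ [20]. The velocity (4), on the other hand, exceeds the measured ones by many orders of magnitude. It establishes the linear bound in time but does not predict the observed speed.

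In the unbounded layer the large scale flow is tied to the dissipation by Eq. (25). The spot has less streamwise momentum flux than the laminar flow it replaces, and the resulting stress drives the quadrupole. In a streamwise periodic ribbon this stress drops out of the momentum balance averaged over $x$, and the mean outflow vanishes. The mechanism behind (29) is then absent. This agrees with the arrested or slow growth in Refs. [1,6], although it does not prove that a ribbon stands still.

The upper and lower bounds refer to different geometries. The lower one also depends on the conditions (28), which we have not derived from the equation of motion but which can be tested in simulations. It remains open whether the upper bound can be made independent of $L$ and $Re$, as the observed saturation of the front velocity suggests, and how the estimates carry over to rigid walls.
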